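\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\si}{\sigma}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Paley--Wiener theorem for Whittaker functions on a reductive $p$-adic group: a proof by Jacquet modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a non-archimedean local field of any characteristic. Fix a minimal parabolic subgroup $P_0=M_0U_0$ and a smooth unitary non-degenerate character $\psi$ of $U_0$. We write
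$$\Gamma_G=C_c^\infty(U_0\bs G,\psi)$$
for the space of locally constant functions $f$ on $G$, compactly supported modulo $U_0$, such that $f(ug)=\psi(u)f(g)$ for $u\in U_0$. Delorme [D] defined a Fourier transform on $\Gamma_G$ and determined its image. We give a short proof of his theorem, in the same generality.

The analogous theorem for $C_c^\infty(G)$ is due to Bernstein [B] and Heiermann [H], and the proof in [D] is modelled on Heiermann's. It computes the constant terms of Jacquet integrals, then the transforms and scalar products of wave packets. It then builds a preimage as a shifted wave packet, using Proposition 0.2 of [H]. Injectivity comes from the direct integral decomposition of $L^2(U_0\bs G,\psi)$. Delorme, Harinck and Sakellaridis [DHS] later proved Paley--Wiener theorems for a class of spherical varieties. They start from the Plancherel decomposition, also use shifted wave packets, and describe the image by scattering operators.

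Here is the statement; the definitions are detailed in Sections 2 to 6. Let $P=MU$ be a parabolic subgroup containing $M_0$, and $(\si,E)$ an irreducible unitary cuspidal representation of $M$. The Jacquet functionals $\xi(P,\si,\eta)$ parametrize the Whittaker functionals of $i_P^G\si$ by a finite-dimensional Hilbert space $\Wh(P,\si)$. The intertwining integrals $A(P,P',\si)$ act on them through matrices $B(P',P,\si)$. The transform of $f\in\Gamma_G$ is the family of vectors $\hat f(P,\si)\in\Wh(P,\si)\otimes i_P^GE$ given by
$$(\hat f(P,\si),\eta\otimes v)=\int_{U_0\bs G}f(g)\,\overline{\la\xi(P,\si,\eta),i_P^G\si(g)v\ra}\,dg .$$
We call $P$ anti-standard if it contains the opposite $P_0^-$ of $P_0$.

\medskip\noindent{\bf Main theorem} ([D], Th\'eor\`eme 2). {\em The map $f\mapsto\hat f$ is a bijection from $\Gamma_G$ onto the space $\PW$ of families $F(P,\si)$ which are polynomial in $\si$, fixed by a compact open subgroup, compatible with the conjugation of $P$ to an anti-standard subgroup, and which satisfy, for $P$ anti-standard and $P'$ with the same Levi subgroup,}
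$$(B(P',P,\si)\otimes\Id)F(P,\si)=(\Id\otimes A(P,P',\si))F(P',\si).$$

The idea of the proof is to compare the Jacquet modules of the two sides, instead of constructing an inverse. For $P=MU$ anti-standard, let $r_P^cV$ be the cuspidal part of the Jacquet module of a smooth representation $V$. The functors $r_P^c$ are exact, and only $V=0$ is killed by all of them. So it suffices that $r_P^c\Gamma_G\to r_P^c\PW$ be bijective for each $P$. Evaluation at the identity gives a second arrow
\begin{equation}\label{triangle}
r_P^c\Gamma_G\longrightarrow r_P^c\PW\longrightarrow\Pol_M ,
\end{equation}
where $\Pol_M$ is the space of polynomial families $\phi(\si)\in\Wh(\si)\otimes E$ on the cuspidal dual of $M$. The composite is bijective, by the Bruhat decomposition and Schur orthogonality (Section 7). The second arrow is injective, by the functional equation (Section 8). This gives existence and uniqueness together.

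For $G=SL(2)$ and $P=P_0^-$, the last point reads as follows. For generic $\chi$, a vector of $i_P^G\chi$ has zero image in the Jacquet module as soon as it and its image under the intertwining operator both vanish at the identity. By the functional equation, if $F(P,\chi)$ vanishes at the identity for all $\chi$, then so does its image.

One must also prove that $\hat f$ satisfies the functional equation. This amounts to the adjoint formula $B(P,P',\si)^*=B(P',P,\si)$, which [D] obtains from the scalar products of wave packets (for real groups, see [vdB]). We get it by integrating a matrix coefficient against $\psi^{-1}$ over a large compact subgroup of $U_0$ (Section 5).

The proof uses no constant term, second adjunction, contour shift, Bernstein centre or Plancherel theory, and no result of [D] or [H]. It relies only on the general facts stated in Section 2 and on the basic properties of intertwining integrals stated in 5.1.

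Several ingredients are known, and we reprove them in the form we need. Lemmas \ref{support} and \ref{cell} and the construction of Jacquet functionals go back to Rodier [Ro] and Casselman--Shalika [CS]; see also [BH]. The Jacquet module of $\Gamma_G$ was computed by Bushnell and Henniart ([BH], Theorem 2.2), and Matringe [Ma] has used their result to simplify another theorem of [D]. Proposition \ref{stable} is, for quasi-split groups, essentially Proposition 2.8 of Lapid--Mao [LM], and we follow their argument; see also [SV], \S6.3. Lemma \ref{schur} has a real analogue in [Wall]. Section 7 contains variants of two computations of [D], \S8. The use of the functors $r_P^c$ comes from Bernstein's decomposition theorem [B], and the description of generic Jacquet modules by intertwining integrals is that of [W], V.1. What is new, as far as we know, is the determination of $r_P^c\PW$, the reduction of the theorem to (\ref{triangle}), and this derivation of the adjoint formula.

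\section{Notation, definitions}

\subsection{Groups}

Let $A_0$ be the maximal split torus of $M_0$, and $K$ a special maximal compact subgroup in good position with respect to $A_0$. Non-degeneracy of $\psi$ means that it is non-trivial on the root subgroup $(U_0)_\alpha$ of each simple root $\alpha$. We put $x.Y=xYx^{-1}$.

A parabolic subgroup $P=MU$ is semi-standard if it contains $M_0$. Then $M$ is its Levi subgroup containing $M_0$, $W^M$ is the Weyl group of $M$, and $P^-=MU^-$ is the opposite subgroup. If $P$ is anti-standard, we put $U_{0,M}=U_0\cap M$. Then $U_0=U_{0,M}U^-$, and $\psi$ is non-degenerate on $U_{0,M}$, so $\Gamma_M$ is defined. Every compact subset of $U$ or of $U_0$ lies in a compact open subgroup of that group.

We write $A_M$ for the maximal split central torus of $M$, and $M^1$ for the common kernel of the absolute values of the rational characters of $M$. The complex torus $X(M)=\mathrm{Hom}(M/M^1,\C^*)$ has unitary part $X(M)_u$.

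For each semi-standard $P$, fix $w_P\in K$ normalizing $M_0$ such that $w_P.P$ is anti-standard, with $w_P=1$ if $P$ is anti-standard. A particular choice is made in [D]; any choice will do here.

\subsection{Choice of measures}

We follow [D]; for the compatibilities below, see [W], I.1. Fix $dg$, and give $K$ and $A_M\cap M^1$ volume $1$. For $P=MU$ semi-standard, the measure on $U^-$ is normalized by
\begin{equation}\label{KU}
\int_K\varphi(k)\,dk=\int_{U^-}\varphi(x)\,dx
\end{equation}
for continuous $\varphi$ such that $\varphi(umg)=\delta_P(m)\varphi(g)$. The measure on $M$ is normalized by
\begin{equation}\label{UMU}
dg=\delta_P(m)^{-1}du\,dm\,dx\qquad(g=umx\in UMU^-).
\end{equation}
It depends only on $M$. The measures on $M$ and $A_M$ are compatible with conjugation by the $w_P$. For $P$ anti-standard, rule (\ref{KU}) applied in $M$ gives the measure on $U_{0,M}$, and the measure on $U_0=U_{0,M}U^-$ is then the product measure. Quotients carry quotient measures. For a compact group $N$, $e_N$ is its Haar measure of mass $1$.

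\subsection{Induced representations and Jacquet modules}

Representations are smooth and complex, and scalar products are linear in the first variable. Right translation is denoted by $\rho$. Parabolic induction $i_P^G$ and the Jacquet functor $r_P$ are normalized. If $(\si,E)$ is unitary, so is $i_P^G\si$, with $(v,v')=\int_K(v(k),v'(k))\,dk$. For $w\in K$ normalizing $M_0$, put $w\si(wmw^{-1})=\si(m)$ and $(\lambda(w)v)(g)=v(w^{-1}g)$. Then $\lambda(w)$ is an isomorphism from $i_P^G\si$ onto $i_{w.P}^Gw\si$, unitary if $\si$ is.

A representation, of finite length or not, is called cuspidal if all its proper Jacquet modules vanish. We use the following classical facts. For (F1) to (F4), see [B], Chapters I and II, [C], \S\S3 and 5, or [Re], Chapter VI. The last one is the geometric lemma ([BZ], 2.12).

\begin{itemize}
\item[(F1)] The functor $r_P$ is exact, transitive, and left adjoint to $i_P^G$. A vector $v$ of $(\pi,V)$ has zero image in $r_PV$ if and only if $\pi(e_N)v=0$ for some compact open subgroup $N$ of $U$.
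\item[(F2)] Each representation $V$ of $M$ is uniquely the direct sum of a cuspidal representation $V_c$ and a representation with no non-zero cuspidal subquotient. In particular $V\mapsto V_c$ is exact, and every morphism from $V$ to a cuspidal representation factors through $V_c$.
\item[(F3)] Up to twisting by $X(M)$, only finitely many irreducible cuspidal representations of $M$ have a non-zero vector fixed by a given compact open subgroup.
\item[(F4)] A cuspidal representation on which $A_M$ acts by a character is a direct sum of irreducible ones. An irreducible cuspidal representation $\si$ is admissible, and its coefficients have compact support modulo $A_M$. If $\si$ is unitary, it has a formal degree $d(\si)>0$:
$$\int_{A_M\bs M}(\si(m)e_1,e_2)\overline{(\si(m)e_3,e_4)}\,dm=d(\si)^{-1}(e_1,e_3)(e_4,e_2).$$
\item[(F5)] Let $Q$ be semi-standard with Levi subgroup $L$, and $\tau$ a cuspidal representation of $L$. Then $r_Pi_Q^G\tau$ has a filtration with quotients $i^M_{M\cap w.Q}w\tau$, indexed by $W^M\bs\{w\in W^G\mid w.L\subset M\}/W^L$.
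\end{itemize}

Put $r_P^cV=(r_PV)_c$, and view it as a quotient of $V$. The functor $r_P^c$ is exact. Moreover:
\begin{equation}\label{faithful}
\text{if $r_P^cV=0$ for every anti-standard $P$, then $V=0$.}
\end{equation}
Indeed, if $V\neq0$, take $P$ minimal among the anti-standard subgroups with $r_PV\ne0$. By transitivity, $r_PV$ is cuspidal.

\subsection{Functions depending on representations}

Put $\si_\chi=\si\otimes\chi$ for $\chi\in X(M)$. The orbit of a unitary $\si$ is the set of classes of the $\si_\chi$, $\chi\in X(M)_u$. Restriction to $K$ identifies all the spaces $i_P^GE_\chi$ with one space $i_{P\cap K}^KE$. For $v$ in that space, $v_\chi$ is the corresponding vector of $i_P^GE_\chi$.

A map from $X(M)_u$ to a vector space is polynomial if it is a finite sum $\chi\mapsto\sum_i\chi(m_i)y_i$, with $m_i\in M$ and fixed vectors $y_i$. The complex conjugate of a scalar polynomial is a polynomial. A polynomial vanishing on a non-empty open subset of $X(M)_u$ is zero. Since $G=PK$, the map $\chi\mapsto i_P^G\si_\chi(g)v_\chi$ is polynomial for each $g$ and $v$.

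A property of irreducible unitary cuspidal representations holds for generic $\si$ if, on each orbit, it holds outside the zeros of some non-zero polynomial.

\section{Whittaker functions of cuspidal representations}

For a representation $(\pi,V)$ of $G$, let $\Wh(\pi)$ be the space of linear forms $\xi$ on $V$ such that $\xi\circ\pi(u)=\psi(u)\xi$ for $u\in U_0$. Put $c_{\xi,v}(g)=\la\xi,\pi(g)v\ra$. In this section $(\si,E)$ is an irreducible unitary cuspidal representation of $G$. The results will be applied to the Levi subgroups of anti-standard parabolic subgroups.

\begin{lem}\label{support}
For $e\in E$ there is a compact set $\Omega\subset G$ such that $c_{\eta,e}$ is supported in $U_0A_G\Omega$ for all $\eta\in\Wh(\si)$. The space $\Wh(\si)$ is finite-dimensional.
\end{lem}

\begin{proof}
We have $G=U_0A_0\Omega_0$ with $\Omega_0$ compact, and $\si(\Omega_0)e$ is finite. So it suffices to bound the support of $c_{\eta,e}$ on $A_0$ modulo $A_G$. Let $\alpha$ be a simple root, and choose $u\in(U_0)_\alpha$ with $\psi(u)\ne1$. If $|\alpha(a)|$ is large, $a^{-1}ua$ fixes $e$, so $c_{\eta,e}(a)=\psi(u)c_{\eta,e}(a)$ vanishes. We may therefore assume that $|\beta(a)|\le C$ for all simple $\beta$.

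By cuspidality, $e=\sum_i(\si(u_i)e_i-e_i)$, with the $u_i$ in the unipotent radical of the maximal parabolic subgroup containing $P_0$ attached to $\alpha$. Then
$$c_{\eta,e}(a)=\sum_i(\psi(au_ia^{-1})-1)\,c_{\eta,e_i}(a),$$
which vanishes when $|\alpha(a)|$ is small. The remaining $a$ form a compact set modulo $A_G$, independent of $\eta$.

For $e\neq0$, the map $\eta\mapsto c_{\eta,e}$ is injective. By the first assertion, $c_{\eta,e}$ is determined by its values on a fixed finite set.
\end{proof}

By Schur's lemma, there is a unique scalar product on $\Wh(\si)$ such that
\begin{equation}\label{prodscal}
\int_{A_GU_0\bs G}c_{\eta,e}(g)\overline{c_{\eta',e'}(g)}\,dg=(\eta,\eta')(e,e').
\end{equation}
For the same reason, the functions $c_{\eta,e}$ of two inequivalent representations with the same character on $A_G$ are orthogonal. The Hilbert space $\Wh(\si_\chi)=\Wh(\si)$ does not depend on $\chi\in X(G)_u$.

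\begin{lem}\label{schur}
If $(\eta_i)$ is an orthonormal basis of $\Wh(\si)$, then
$$\int_{U_0}(\si(u)e,e')\psi(u)^{-1}du=d(\si)^{-1}\sum_i\la\eta_i,e\ra\overline{\la\eta_i,e'\ra}\qquad(e,e'\in E).$$
\end{lem}

\begin{proof}
The integrand has compact support, by (F4). For fixed $e'$, the left side is $\la\eta',e\ra$ for some $\eta'\in\Wh(\si)$. Let $\eta\in\Wh(\si)$, and let $e$ be a unit vector. Unfolding (\ref{prodscal}) gives
$$(\eta',\eta)=\int_{A_G\bs G}(\si(g)e,e')\,\overline{\la\eta,\si(g)e\ra}\,dg=d(\si)^{-1}\overline{\la\eta,e'\ra},$$
because $\int_{A_G\bs G}\overline{(\si(g)e,e')}\,\si(g)e\,dg=d(\si)^{-1}e'$ by (F4). Now write $\eta'=\sum_i(\eta',\eta_i)\eta_i$.
\end{proof}

\section{Jacquet functionals}

\subsection{Anti-standard parabolic subgroups}

Let $P=MU$ be anti-standard, let $(\si,E)$ be any representation of $M$, and put $\pi=i_P^G\si$. Let $J\subset i_P^GE$ be the subspace of functions supported in the open set $PU_0=PU^-$. Let $\Gamma^\circ\subset\Gamma_G$ be the subspace of functions supported in the open set $U_0P$. For a compact open subgroup $N$ of $U_0$, put
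$$v_N=\vol(N)^{-1}\int_N\psi(n)^{-1}\pi(n)v\,dn .$$

\begin{lem}\label{cell}
{\rm(i)} If $v\in i_P^GE$, then $v_N\in J$ for all large $N\subset U_0$.

{\rm(ii)} If $f\in\Gamma_G$, then $\rho(e_N)f\in\Gamma^\circ$ for all large compact open subgroups $N\subset U$.
\end{lem}

\begin{proof}
Number the $(U_0,P)$-double cosets other than $U_0P$ as $Z_1,\dots,Z_r$, so that each $Z_1\cup\dots\cup Z_i$ is closed. The averaging in (ii) preserves vanishing on any $Z_j$, and that in (i) preserves vanishing on any $Z_j^{-1}$. Averaging over $N$ and then over $N'\supset N$ is the same as averaging over $N'$. So it suffices to obtain vanishing on the $i$-th coset for large $N$, assuming it on the earlier ones.

Write $Z_i=U_0xP$, where $x$ normalizes $M_0$ and $x\notin M$. Some simple root $\alpha$ is a root of $x.U$. Otherwise $x.P^-$ would contain $P_0$, hence equal $P^-$, and $x$ would lie in $M$. Choose $u_0\in(U_0)_\alpha$ with $\psi(u_0)\neq1$, and put $u=x^{-1}u_0x\in U$.

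(i) The support of $v$ meets $Z_i^{-1}$ in a set which is compact modulo $P$, so contained in $Px^{-1}C$ with $C\subset U_0$ compact. Let $N$ contain $C$ and $u_0$. On $Z_i^{-1}$, the function $v_N$ vanishes outside $Px^{-1}N$. It vanishes on $Px^{-1}N$ too, since
$$v_N(x^{-1})=v_N(ux^{-1})=v_N(x^{-1}u_0)=\psi(u_0)v_N(x^{-1}).$$

(ii) Likewise, the support of $f$ meets $Z_i$ inside $U_0xC$, with $C\subset P$ compact. Let $N$ contain $p^{-1}up$ for all $p\in C$, and put $f'=\rho(e_N)f$. On $Z_i$, the function $f'$ vanishes outside $U_0xCN$. It vanishes on $U_0xCN$ too, since for $p\in C$
$$f'(xp)=f'(xp\cdot p^{-1}up)=\psi(u_0)f'(xp).\qedhere$$
\end{proof}

Restriction to $U^-$ identifies $J$ with $C_c^\infty(U^-,E)$. For $v\in J$ put
$$j(v)=\int_{U^-}\psi(x)^{-1}v(x)\,dx\in E .$$
By uniqueness of Haar measure, the $(U^-,\psi)$-equivariant linear forms on $J$ are the $\eta\circ j$, with $\eta$ a uniquely determined linear form on $E$. Since $j(\pi(n)v)=\si(n)j(v)$ for $n\in U_{0,M}$, such a form is $(U_0,\psi)$-equivariant exactly when $\eta\in\Wh(\si)$. By Lemma \ref{cell}(i), it then has a unique equivariant extension to $i_P^GE$, namely
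\begin{equation}\label{defxi}
\la\xi(P,\si,\eta),v\ra=\la\eta,j(v_N)\ra\qquad(N\text{ large}).
\end{equation}
This is the Jacquet functional. The map $\eta\mapsto\xi(P,\si,\eta)$ is a bijection from $\Wh(\si)$ onto $\Wh(\pi)$, natural in $\si$.

For fixed $v\in i_{P\cap K}^KE$, the function $\chi\mapsto\la\xi(P,\si_\chi,\eta),v_\chi\ra$ is polynomial. To see this, let $M$ act on $E\otimes\C[X(M)]$ so that evaluation at $\chi$ is a morphism to $\si_\chi$. Then $v\otimes1$ extends to an induced vector $\tilde v$ which specializes to the $v_\chi$. Lemma \ref{cell}(i) applies to $\tilde v$, and $j(\tilde v_N)\in E\otimes\C[X(M)]$ specializes to $j((v_\chi)_N)$.

Call a compact open subgroup $H\subset K$ small if $H\cap U_0\subset\ker\psi$ and $H=H_UH_MH_{U^-}$, where $H_Y=H\cap Y$. Small subgroups form a basis of neighbourhoods of $1$ ([C], 1.4.4). For $e\in E^{H_M}$, let $v_e^H\in J$ be the $H$-fixed vector supported in $PH$ with value $e$ at $1$. Its restriction to $U^-$ is $e$ on $H_{U^-}$ and zero elsewhere. Hence
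\begin{equation}\label{test}
\la\xi(P,\si,\eta),v_e^H\ra=\vol(H_{U^-})\la\eta,e\ra .
\end{equation}

\subsection{Semi-standard parabolic subgroups}

For $P$ semi-standard, define
\begin{equation}\label{semi}
\Wh(P,\si)=\Wh(w_P\si),\qquad\xi(P,\si,\eta)=\xi(w_P.P,w_P\si,\eta)\circ\lambda(w_P).
\end{equation}
Bijectivity, naturality and polynomiality carry over. From now on $\si$ is irreducible, unitary and cuspidal, and $\Wh(P,\si)$ carries the scalar product (\ref{prodscal}) of $\Wh(w_P\si)$.

\section{Jacquet functionals and intertwining integrals}

\subsection{The matrices $B$}

Let $P=MU$ and $P'=MU'$ be semi-standard. The operator $A(P',P,\si):i_P^G\si\to i_{P'}^G\si$ is obtained by continuation of the integral $\int_{U\cap U'\bs U'}v(u'g)\,du'$. We use the following properties ([W], IV.1 and IV.3). On each orbit it is a rational function, not identically zero. With the measures of [W], for generic $\si$,
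\begin{equation}\label{Aadj}
A(P',P,\si)^*=A(P,P',\si).
\end{equation}
Wherever $A(P',P,\si)$ is regular, define $B(P,P',\si):\Wh(P',\si)\to\Wh(P,\si)$ by
\begin{equation}\label{defB}
\xi(P',\si,\eta)\circ A(P',P,\si)=\xi(P,\si,B(P,P',\si)\eta).
\end{equation}
Evaluating on the vectors $\lambda(w_P)^{-1}v_e^H$ and using (\ref{test}), one sees that $B$ is rational in $\si$.

\subsection{Adjoint of the matrix $B$}

\begin{prop}\label{stable}
Let $P$ be semi-standard, $\pi=i_P^G\si$, and let $(\eta_i)$ be an orthonormal basis of $\Wh(P,\si)$. Given $v,v'\in i_P^GE$, for all large compact open subgroups $N\subset U_0$,
$$\int_N(\pi(u)v,v')\psi(u)^{-1}du=d(\si)^{-1}\sum_i\la\xi(P,\si,\eta_i),v\ra\overline{\la\xi(P,\si,\eta_i),v'\ra}.$$
\end{prop}

\begin{proof}
As $\lambda(w_P)$ is unitary and $d(w_P\si)=d(\si)$, we may assume that $P$ is anti-standard. For $N_1\subset N$, neither side changes when $v,v'$ are replaced by $v_{N_1},v'_{N_1}$. By Lemma \ref{cell}(i), we may thus assume that $v,v'\in J$. By (\ref{KU}),
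$$(\pi(u)v,v')=\int_{U^-}(v(xu),v'(x))\,dx .$$
Write $xu=ny$ with $n\in U_{0,M}$ and $y\in U^-$. The integrand becomes $(\si(n)v(y),v'(x))$, which has compact support in $(x,n,y)$ by (F4). For large $N$, the left side is therefore
$$\iiint(\si(n)v(y),v'(x))\,\psi(x^{-1}ny)^{-1}dx\,dn\,dy=\int_{U_{0,M}}(\si(n)j(v),j(v'))\psi(n)^{-1}dn .$$
Now apply Lemma \ref{schur} to $M$.
\end{proof}

\begin{theo}\label{adjB}
Let $P,P'$ be semi-standard with the same Levi subgroup. For generic $\si$,
$$B(P,P',\si)^*=B(P',P,\si).$$
\end{theo}

\begin{proof}
We omit $\si$ from the notation. Let $(\eta_i)$ and $(\eta'_k)$ be orthonormal bases of $\Wh(P)$ and $\Wh(P')$. For $v\in i_P^GE$ and $v'\in i_{P'}^GE$, (\ref{Aadj}) shows that the pairs $(A(P',P)v,v')$ and $(v,A(P,P')v')$ have the same matrix coefficient. By Proposition \ref{stable} and (\ref{defB}),
$$\sum_k\la\xi(P,B(P,P')\eta'_k),v\ra\overline{\la\xi(P',\eta'_k),v'\ra}=\sum_i\la\xi(P,\eta_i),v\ra\overline{\la\xi(P',B(P',P)\eta_i),v'\ra}.$$
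The forms $(v,v')\mapsto\la\xi(P,\eta_i),v\ra\overline{\la\xi(P',\eta'_k),v'\ra}$ are linearly independent. Comparing coefficients gives $(B(P,P')\eta'_k,\eta_i)=(\eta'_k,B(P',P)\eta_i)$.
\end{proof}

\section{Statement of the main theorem}

\subsection{The Fourier--Whittaker transform}

Let $f\in\Gamma_G$ be fixed by a compact open subgroup $H$. Since $\Wh(P,\si)\otimes(i_P^GE)^H$ is finite-dimensional, there is a unique $\hat f(P,\si)\in\Wh(P,\si)\otimes i_P^GE$ such that, for all $\eta$ and $v$,
\begin{equation}\label{defhat}
(\hat f(P,\si),\eta\otimes v)=\int_{U_0\bs G}f(g)\,\overline{\la\xi(P,\si,\eta),i_P^G\si(g)v\ra}\,dg .
\end{equation}

Consider families $F(P,\si)\in\Wh(P,\si)\otimes i_P^GE$, indexed by all semi-standard $P=MU$ and all irreducible unitary cuspidal representations $(\si,E)$ of $M$. The group $G$ acts on them by $(\rho_\bullet(g)F)(P,\si)=(\Id\otimes i_P^G\si(g))F(P,\si)$, and $f\mapsto\hat f$ is equivariant. Let $\PW$ be the space of families with the following properties.

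\begin{itemize}
\item[(i)] The map $\chi\mapsto F(P,\si_\chi)$ is polynomial on $X(M)_u$. If $T:\si\to\si_1$ is a unitary equivalence, then $F(P,\si_1)=((T^t)^{-1}\otimes i_P^GT)F(P,\si)$.
\item[(ii)] Some compact open subgroup of $G$ fixes $F$.
\item[(iii)] $F(P,\si)=(\Id\otimes\lambda(w_P)^{-1})F(w_P.P,w_P\si)$.
\item[(iv)] If $P$ is anti-standard and $P'$ is semi-standard with the same Levi subgroup, then, as rational functions of $\si$ (that is, for generic $\si$),
$$(B(P',P,\si)\otimes\Id)F(P,\si)=(\Id\otimes A(P,P',\si))F(P',\si).$$
\end{itemize}
These conditions are stable under $G$, so $\PW$ is a smooth representation of $G$. By (\ref{defB}), condition (iv) does not depend on the normalization of $A(P,P',\si)$.

\subsection{The theorem}

\begin{theo}\label{main}
The map $f\mapsto\hat f$ is an isomorphism from $\Gamma_G$ onto $\PW$.
\end{theo}

We check here that $\hat f\in\PW$. Equivariance gives (ii), and (\ref{semi}) gives (iii). The second half of (i) follows from the naturality of $\xi$. For the first half, let $H\subset K$ fix $f$. The $\hat f(P,\si_\chi)$ lie in the finite-dimensional space $\Wh(P,\si)\otimes(i_{P\cap K}^KE)^H$. For $v$ fixed by $H$, the integral (\ref{defhat}) for $\si_\chi$ and $v_\chi$ is a finite sum of conjugates of polynomials in $\chi$, hence a polynomial. Finally, (\ref{defB}) gives
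$$(\hat f(P,\si),B(P,P',\si)\eta\otimes v)=(\hat f(P',\si),\eta\otimes A(P',P,\si)v),$$
which is (iv), by (\ref{Aadj}) and Theorem \ref{adjB}.

\section{Fourier--Whittaker transform and Jacquet modules}

Let $P=MU$ be anti-standard. Let $\Pol_M$ be the space of families $\phi(\si)\in\Wh(\si)\otimes E$ which satisfy (i) for the group $M$ and its parabolic subgroup $M$, and which vanish outside finitely many orbits. The group $M$ acts by $(m\phi)(\si)=(\Id\otimes\si(m))\phi(\si)$. The restriction of $\Pol_M$ to $M^1$ embeds in a direct sum of restrictions of cuspidal representations $\si$, and $M^1$ contains the unipotent radicals of the parabolic subgroups of $M$. So $\Pol_M$ is smooth and cuspidal.

For $F\in\PW$, put
$$\epsilon_P(F)(\si)=F(P,\si)(1).$$
By (i), (ii) and (F3), $\epsilon_P(F)\in\Pol_M$. We have
\begin{equation}\label{equiv}
\epsilon_P(\rho_\bullet(mu)F)=\delta_P(m)^{1/2}\,m\,\epsilon_P(F)\qquad(m\in M,\ u\in U).
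\end{equation}
Thus $\epsilon_P$ factors through $r_P\PW$, and by (F2) through $r_P^c\PW$. This is the second arrow of (\ref{triangle}).

\subsection{The cuspidal case}

For $f\in\Gamma_G$, let $\mathcal F_Gf=\epsilon_G(\hat f)$ be the family of the $\hat f(G,\si)$.

\begin{prop}\label{cusp}
The map $\mathcal F_G$ induces an isomorphism $(\Gamma_G)_c\to\Pol_G$.
\end{prop}

\begin{proof}
Let $\omega$ be a smooth unitary character of $A_G$. Let $\Gamma_\omega$ be the space of smooth functions on $G$ which transform on the left by $\omega\psi$ under $A_GU_0$ and have compact support modulo $A_GU_0$. It is a unitary representation of $G$. Define an equivariant map $\Gamma_G\to\Gamma_\omega$ by
$$f_\omega(g)=\int_{A_G}\omega(a)^{-1}f(ag)\,da .$$
Let $\omega_\si$ be the character by which $A_G$ acts in $\si$. If $\omega_\si=\omega$, then $c_\si:\eta\otimes e\mapsto c_{\eta,e}$ is an isometry from $\Wh(\si)\otimes E$ onto a subspace $\mathcal A(\si)$ of $\Gamma_\omega$. This subspace depends only on the class of $\si$, and distinct classes give orthogonal subspaces. By (\ref{defhat}),
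\begin{equation}\label{proj}
c_\si(\hat f(G,\si))\text{ is the orthogonal projection of $f_\omega$ on $\mathcal A(\si)$.}
\end{equation}

{\em Injectivity.} Let $f\in(\Gamma_G)_c$ satisfy $\mathcal F_Gf=0$. The subrepresentation generated by $f_\omega$ is cuspidal, so by (F4) it is a sum of irreducible unitary cuspidal representations $\si$. Each of them lies in $\mathcal A(\si)$, since evaluation at $1$ is a Whittaker functional. By (\ref{proj}), $f_\omega$ is orthogonal to itself. So $f_\omega=0$ for all $\omega$, and $f=0$ by Fourier inversion on $A_G$.

{\em Surjectivity.} By (F2), it suffices to show that $\mathcal F_G:\Gamma_G\to\Pol_G$ is onto. Let $\phi\in\Pol_G$ be supported on the orbit of $\si$. Write $\phi(\si_\chi)$ as a finite sum $\sum_{\gamma\in G/G^1}\chi(\gamma)^{-1}\phi_\gamma$, with $\phi_\gamma\in\Wh(\si)\otimes E$, and put
$$f(g)=c_\si(\phi_{gG^1})(g).$$
Since $A_G\cap G^1$ is compact, Lemma \ref{support} shows that $f\in\Gamma_G$. Let $n=[G:A_GG^1]$, and let $Y_\omega$ be the set of $\chi\in X(G)_u$ such that $\omega_{\si_\chi}=\omega$. Then
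\begin{equation}\label{poisson}
f_\omega=\frac1n\sum_{\chi\in Y_\omega}c_{\si_\chi}(\phi(\si_\chi)).
\end{equation}
Indeed, if $\omega\ne\omega_\si$ on $A_G\cap G^1$, both sides vanish. Otherwise $Y_\omega$ is a coset of the dual of $G/A_GG^1$. By orthogonality of characters, both sides then take at $g$ the value
$$\sum_{a\in A_G/A_G\cap G^1}\omega(a)^{-1}\omega_\si(a)\,c_\si(\phi_{agG^1})(g).$$
By (i), the terms of (\ref{poisson}) depend only on the class of $\si_\chi$. Each class that occurs does so $t$ times, where $t$ is the order of the finite group $\{\chi\mid\si_\chi\simeq\si\}$. By (\ref{proj}), $\mathcal F_Gf=(t/n)\phi$.
\end{proof}

\subsection{The unipotent transform}

\begin{prop}\label{composite}
For $P=MU$ anti-standard, $f\mapsto\epsilon_P(\hat f)$ induces an isomorphism $r_P^c\Gamma_G\to\Pol_M$.
\end{prop}

\begin{proof}
By Lemma \ref{cell}(ii), the quotient $\Gamma_G/\Gamma^\circ$ has no non-zero $U$-coinvariants. Taking $U$-coinvariants is exact, so $\Gamma^\circ$ and $\Gamma_G$ have the same $U$-coinvariants.

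Since $U_0\bs U_0P=U_{0,M}\bs P$, restriction to $P$ identifies $\Gamma^\circ$ with the compactly induced representation $\mathrm{ind}_{U_{0,M}}^P\psi$. As a representation of $U$, this is $\Gamma_M\otimes C_c^\infty(U)$. For $f\in\Gamma^\circ$ put
$$f^P(m)=\delta_P(m)^{1/2}\int_Uf(mu)\,du .$$
Then $f\mapsto f^P$ identifies the $U$-coinvariants of $\Gamma^\circ$ with $\Gamma_M$, and $(\rho(mu)f)^P=\delta_P(m)^{1/2}\rho(m)f^P$. It therefore induces an isomorphism $r_P\Gamma_G\simeq\Gamma_M$. By Proposition \ref{cusp} applied to $M$, it remains to prove that
\begin{equation}\label{descent}
\epsilon_P(\hat f)=\mathcal F_M(f^P)\qquad(f\in\Gamma^\circ).
\end{equation}

For $H$ small, let $f_H\in\Gamma^\circ$ be supported in $U_0H=U_0H_MH_U$, with $f_H(uh)=\psi(u)$. The right translates of the characteristic functions of the groups $H\cap P$ span $C_c^\infty(P)$, which maps onto $\mathrm{ind}_{U_{0,M}}^P\psi$. So the $P$-translates of the $f_H$ span $\Gamma^\circ$. By (\ref{equiv}), the two sides of (\ref{descent}) transform in the same way under $P$, and we may take $f=f_H$. Both sides are then fixed by $H_M$, so it suffices to pair their values at $\si$ with $\eta\otimes e$, for $e\in E^{H_M}$.

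Apply (\ref{defhat}) with $v=v_e^H$. By (\ref{KU}) on the left and (\ref{test}) on the right,
$$\vol(H_{U^-})\,(\hat f_H(P,\si)(1),\eta\otimes e)=\frac{\vol(H)}{\vol(H\cap U_0)}\,\vol(H_{U^-})\,\overline{\la\eta,e\ra}.$$
On the other hand, $f_H^P$ is supported in $U_{0,M}H_M$ and equals $\vol(H_U)$ on $H_M$, so
$$(\mathcal F_M(f_H^P)(\si),\eta\otimes e)=\frac{\vol(H_U)\vol(H_M)}{\vol(H\cap U_{0,M})}\,\overline{\la\eta,e\ra}.$$
By (\ref{UMU}), $\vol(H)=\vol(H_U)\vol(H_M)\vol(H_{U^-})$. Also $\vol(H\cap U_0)=\vol(H\cap U_{0,M})\vol(H_{U^-})$. Hence the two scalar products are equal.
\end{proof}

\section{Proof of the Paley--Wiener theorem}

\subsection{Jacquet modules of the Paley--Wiener space}

\begin{prop}\label{key}
For $P=MU$ anti-standard, the map $r_P^c\PW\to\Pol_M$ induced by $\epsilon_P$ is injective.
\end{prop}

\begin{proof}
Let $F\in\PW$ satisfy $\epsilon_P(F)=0$. We must show that $F$ has zero image in $r_P^c\PW$.

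For $Q$ anti-standard with Levi subgroup $L$, put $F_Q(g)=\epsilon_Q(\rho_\bullet(g)F)$, so that $F_Q(g)(\tau)=F(Q,\tau)(g)$. By (\ref{equiv}), $F_Q\in i_Q^G\Pol_L$. By (iii), the map $F\mapsto(F_Q)_Q$ embeds $\PW$ in $\bigoplus_Qi_Q^G\Pol_L$. As $r_P^c$ is exact, it suffices to show that each $F_Q$ has zero image in $r_P^ci_Q^G\Pol_L$.

Suppose that $L$ is not conjugate to $M$. Since $\Pol_L$ is cuspidal, (F5) shows that $r_Pi_Q^G\Pol_L$ is filtered by representations induced from proper parabolic subgroups of $M$. By adjunction these have no cuspidal part, so $r_P^ci_Q^G\Pol_L=0$.

Suppose now that $L$ is conjugate to $M$. Let $\mathcal S$ be the set of conjugates of $Q$ having $M$ as a Levi subgroup. For $P'\in\mathcal S$, put $s_{P'}=w_{P'}^{-1}$, so that $s_{P'}.Q=P'$ and $s_{P'}.L=M$. The $s_{P'}$ represent the index set of (F5). Let $\tau$ be an irreducible unitary cuspidal representation of $L$. Then $r_Pi_Q^G\tau$ has length $|\mathcal S|$.

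\smallskip
a) {\em For generic $\tau$, the following morphism of representations of $M$ is bijective:}
$$\alpha:r_Pi_Q^G\tau\to\bigoplus_{P'\in\mathcal S}s_{P'}\tau,\qquad\alpha_{P'}(v)=\big(A(P,P',s_{P'}\tau)\lambda(s_{P'})v\big)(1).$$
For generic $\tau$, each $A(P,P',s_{P'}\tau)$ is defined and non-zero, so each $\alpha_{P'}$ is non-zero by adjunction.

For generic $\tau$, the $s_{P'}\tau$ are also pairwise inequivalent. Indeed, if $P'\neq P''$, then $w=s_{P'}^{-1}s_{P''}$ normalizes $L$ and is not in $L$. As $L$ is the centralizer of $A_L$, there is $a\in A_L$ such that $b=a^{-1}waw^{-1}$ is not in $L^1$. An equivalence $w\tau_\chi\simeq\tau_\chi$ forces $\omega_\tau(b)\chi(b)=1$, which is a non-trivial equation in $\chi$.

Thus $\alpha$ is surjective. It is bijective because both sides have the same length.

\smallskip
b) {\em For generic $\tau$, the vector $F(Q,\tau)$ has zero image in $\Wh(\tau)\otimes r_Pi_Q^G\tau$.} Let $P'\in\mathcal S$ and $s=s_{P'}$. By (iii), $F(P',s\tau)=(\Id\otimes\lambda(s))F(Q,\tau)$. Evaluating (iv) at $1$, we get
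$$(\Id\otimes\alpha_{P'})F(Q,\tau)=(B(P',P,s\tau)\otimes\Id)\big(F(P,s\tau)(1)\big)=0,$$
since $\epsilon_P(F)=0$. Now apply a).

\smallskip
c) {\em The vector $F_Q$ has zero image in $r_Pi_Q^G\Pol_L$.} Write $U$ as the union of compact open subgroups $N_1\subset N_2\subset\cdots$. Fix $\tau$, and put
$$Y_n=\{\chi\in X(L)_u\mid(\rho_\bullet(e_{N_n})F)(Q,\tau_\chi)=0\}.$$
As $\rho_\bullet(e_{N_n})F\in\PW$, the set $Y_n$ is the zero set of a polynomial map. By b) and (F1), the union of the $Y_n$ contains a non-empty open subset of $X(L)_u$. By Baire's theorem, some $Y_n$ has an interior point, and so equals $X(L)_u$.

The function $F_Q$ takes finitely many values on $K$, so $F(Q,\cdot)$ vanishes outside finitely many orbits. Hence a single $n$ works for all $\tau$, and $\rho(e_{N_n})F_Q=0$. We conclude by (F1).
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $P=MU$ be anti-standard. In the sequence
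$$r_P^c\Gamma_G\longrightarrow r_P^c\PW\longrightarrow\Pol_M,$$
the composite is bijective by Proposition \ref{composite}, and the second arrow is injective by Proposition \ref{key}. So the first arrow is bijective. By exactness, the kernel and the cokernel of $f\mapsto\hat f$ are killed by $r_P^c$. This holds for every anti-standard $P$, so both are zero by (\ref{faithful}). \qed

\section{References}

\noindent[vdB] van den Ban E.~P., Maass--Selberg relations for Whittaker functions on a real reductive group, arXiv:2511.19224.

\noindent[B] Bernstein J., Representations of $p$-adic groups, lectures at Harvard University, 1992, notes by K.~E.~Rumelhart.

\noindent[BZ] Bernstein I.~N., Zelevinsky A.~V., Induced representations of reductive $p$-adic groups I, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.

\noindent[BH] Bushnell C.~J., Henniart G., Generalized Whittaker models and the Bernstein center, Amer. J. Math. 125 (2003), 513--547.

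\noindent[C] Casselman W., Introduction to the theory of admissible representations of $p$-adic reductive groups, notes.

\noindent[CS] Casselman W., Shalika J., The unramified principal series of $p$-adic groups II. The Whittaker function, Compositio Math. 41 (1980), 207--231.

\noindent[D] Delorme P., Th\'eor\`eme de Paley-Wiener pour les fonctions de Whittaker sur un groupe r\'eductif $p$-adique, J. Inst. Math. Jussieu 11 (2012), 501--568; arXiv:0905.2598.

\noindent[DHS] Delorme P., Harinck P., Sakellaridis Y., Paley--Wiener theorems for a $p$-adic spherical variety, Mem. Amer. Math. Soc. 269 (2021); arXiv:1410.2279.

\noindent[H] Heiermann V., Une formule de Plancherel pour l'alg\`ebre de Hecke d'un groupe r\'eductif $p$-adique, Comment. Math. Helv. 76 (2001), 388--415.

\noindent[LM] Lapid E., Mao Z., A conjecture on Whittaker--Fourier coefficients of cusp forms, J. Number Theory 146 (2015), 448--505; arXiv:1309.3190.

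\noindent[Ma] Matringe N., Generalized Whittaker functions and Jacquet modules, arXiv:2009.01624.

\noindent[Re] Renard D., Repr\'esentations des groupes r\'eductifs $p$-adiques, Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010.

\noindent[Ro] Rodier F., Whittaker models for admissible representations of reductive $p$-adic split groups, Proc. Sympos. Pure Math. 26 (1973), 425--430.

\noindent[SV] Sakellaridis Y., Venkatesh A., Periods and harmonic analysis on spherical varieties, Ast\'erisque 396 (2017).

\noindent[W] Waldspurger J.-L., La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra), J. Inst. Math. Jussieu 2 (2003), 235--333.

\noindent[Wall] Wallach N.~R., On the Whittaker Plancherel theorem for real reductive groups, arXiv:1705.06787.

\end{document}
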